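\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\one}{\mathbf 1_+}
\newcommand{\eps}{\epsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ord}{ord}

\title[A Sharp Tauberian Theorem]{A Sharp Tauberian Theorem taking One Twisted Moment, with an Application to Counting Abelian Number Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alberts bounded the error term of a nondecreasing counting function $N(X)$ using the twisted moments $\int L(\sigma+it)Z^{it}dt$ of its Mellin transform. We show that a quantitative bound is needed only for the twist $Z=X$, on one line and up to finite height. We then determine the best possible error term, including its leading constant. We also find the exact rate of growth that can be allowed inside the strip, which is doubly exponential.

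A variant lets the line change with the height. Together with the Riemann hypothesis for Dirichlet $L$-functions, it gives better than square root savings for the number of $C_n$-extensions of $\Q$ of bounded discriminant whenever $\gcd(n,6)>1$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $N:\R_{\ge0}\to\R_{\ge0}$ be nondecreasing, with Mellin transform
\[
L(s)=L(s,N):=s\int_1^\infty N(x)x^{-s-1}dx,\qquad s=\sigma+it.
\]
For $N(X)=\sum_{n\le X}a_n$ this is the Dirichlet series $\sum a_nn^{-s}$. Suppose that $L$ converges for $\sigma>\sigma_a$ and continues to $\sigma\ge\sigma_0:=\sigma_a-\delta$, where $\delta>0$, with finitely many poles. Fix $T_0\ge e$ larger than the height of every pole. The expected main term and the twisted moments are
\[
S(X):=\sum_{\Re z\ge\sigma_0}\Res_{s=z}\Big(L(s)\frac{X^s}{s}\Big),\qquad
M_\sigma(T;Z):=\int_{T_0}^T L(\sigma+it)Z^{it}dt.
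\]

Alberts \cite[Theorem 1.1]{A25} assumes, in an equivalent dyadic form, that $M_{\sigma_0}(T;Z)\ll T^\eta(\log T)^\beta$ for all $T$ and all $Z\ge e/2$, along with a polynomial bound on every line further right. Here $\eta>0$ and $\beta\ge0$. He concludes that $N(X)-S(X)\ll X^{\sigma_a-\tau}(\log X)^\theta$, where
\[
\tau:=\frac{\delta}{\max\{\eta,1\}},\qquad
\theta:=\begin{cases}0&\eta<1\\ \beta+1&\eta=1\\ (b-1)(1-1/\eta)+\beta/\eta&\eta>1\end{cases}
\]
and $b$ is the order of the pole at $\sigma_a$.

Our aim is to find out how much of this hypothesis is needed, and exactly how large the error can be. For $\eta>1$ and a finite positive measure $\rho$ on $\R$, put
\[
\varphi_\rho(t):=\frac1{it}+\int e^{-itv}d\rho(v),\qquad
J(\rho):=\rho(\R)+\frac1\pi\int_0^\infty t^\eta\,|d\varphi_\rho(t)|,\qquad
\kappa(\eta):=\inf_\rho J(\rho).
\]
Here $J(\rho)=\infty$ unless $\varphi_\rho$ has locally bounded variation on $(0,\infty)$.

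\begin{theorem}\label{thm:main}
Let $N:\R_{\ge0}\to\R_{\ge0}$ be nondecreasing and let $\mathcal X\subseteq[e,\infty)$ be any unbounded set. Suppose that:
\begin{enumerate}[(a)]
\item $L(s)$ converges absolutely for $\sigma>\sigma_a$;
\item $L(s)$ is meromorphic on a neighborhood of $\sigma\ge\sigma_0$ and has finitely many poles in this half-plane, one of which is a pole of order $b\ge1$ at $\sigma_a$;
\item for some one value $Z>0$, $M_{\sigma_0}(T;Z)$ grows at most polynomially in $T$ and
\begin{equation}\label{eq:PL}
\liminf_{T\to\infty}\ e^{-\pi T/\delta}\log^+\max_{\sigma_0\le\sigma\le\sigma_a}|M_\sigma(T;Z)|=0;
\end{equation}
\item there are $Q,\eta,\eps>0$, $\beta\ge0$ and $T_1\ge T_0$ such that for each $X\in\mathcal X$
\[
|M_{\sigma_0}(T;X)|\le QT^\eta(\log T)^\beta\qquad(T_1\le T\le X^{\tau+\eps}).
\]
\end{enumerate}
Let $A:=\limsup_{X\to\infty}S'(X)X^{1-\sigma_a}(\log X)^{1-b}$. Then, as $X\to\infty$ in $\mathcal X$,
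\[
|N(X)-S(X)|\le(C+o(1))\,X^{\sigma_a-\tau}(\log X)^\theta,
\]
where
\[
C=\begin{cases}
0&\eta<1\\[2pt]
\dfrac{Q\,\delta^{\beta+1}}{\pi(\beta+1)}&\eta=1\\[10pt]
\kappa(\eta)\,A^{1-1/\eta}\,Q^{1/\eta}(\delta/\eta)^{\beta/\eta}&\eta>1.
\end{cases}
\]
\end{theorem}

Thus the family of twists is replaced by $Z=X$, the range of heights in (d) is finite, and the interior bound is relaxed from polynomial to doubly exponential. For $\eta<1$ the error improves from $O(X^{\sigma_0})$ to $o(X^{\sigma_0})$. For $\eta\ge1$ the constant $C$ is best possible, by Theorem \ref{thm:sharp} below. We have no closed form for $\kappa(\eta)$, but we prove
\begin{equation}\label{eq:kappa}
\pi^{-1/\eta}\le(1-1/\eta)\,\kappa(\eta)\le\pi^{1-1/\eta}.
\end{equation}

The proof uses one-sided approximation of a step function in place of finite differencing. That idea is classical: see Prawitz \cite{P72}, Graham and Vaaler \cite{GV81}, and the account of Beurling's and Selberg's work in \cite{V85}. Chirre and Helfgott \cite{CH25} use it to get optimal bounds from the poles of $L$ up to a given height. Debruyne and Vindas \cite{DV18} found optimal constants in a related theorem of Ingham. For pointwise bounds, \cite[Theorem B]{PTZ25} already combines an estimate on one line with a Phragm\'en--Lindel\"of condition, in that case finite order.

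\subsection{Optimality}

No case of the conclusion can be improved.

\begin{theorem}\label{thm:sharp}
Let $\sigma_a,\delta,\eta,\eps,A,Q>0$, $\beta\ge0$ and an integer $b\ge1$ be given. If $\eta\ge1$ let $\omega(X)$ be a constant smaller than $C$, and if $\eta<1$ let $\omega(X)$ be any function tending to $0$. There exist $N$ and $\mathcal X$ satisfying (a)--(d) with these parameters such that
\[
N(X)-S(X)\ge\omega(X)X^{\sigma_a-\tau}(\log X)^\theta\qquad(X\in\mathcal X).
\]
Moreover $\int_{T_0}^T|L(\sigma+it)|dt\ll T^\eta(\log T)^\beta$ uniformly for $\sigma_0\le\sigma\le\sigma_a$.
\end{theorem}

Optimal orders of magnitude under pointwise or $L^p$ bounds have been studied extensively; see \cite{DS19,D24,D26} and the examples in \cite{PTZ25}. Duality arguments appear in \cite{DS19,D24}. Ours uses the Hahn--Banach theorem, which keeps track of the constant.

Since the interior growth does not enter the error term, one might hope to delete \eqref{eq:PL} altogether. This is impossible, and the $0$ in \eqref{eq:PL} cannot be replaced by any positive number.

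\begin{theorem}\label{thm:PL}
Let $\sigma_a,\delta,\eps>0$. There is a nondecreasing $N\ge0$ satisfying (a) such that $L(s)-1/(s-\sigma_a)$ is entire and
\[
N(X)-S(X)=\Omega\big(X^{\sigma_a}(\log X)^{-3}\big).
\]
It can be chosen to have either one of the following properties:
\begin{enumerate}[(i)]
\item $L(\sigma_0+it)\ll1/|t|$, and $|L(s)-1/(s-\sigma_a)|\le\exp(\eps e^{\pi|t|/\delta})$ for all $s$;
\item $L(\sigma+it)\ll_\sigma1/|t|$ for every real $\sigma$.
\end{enumerate}
\end{theorem}

These examples are modeled on the functions $\cos(uW(u))$ of Broucke, Debruyne and Vindas \cite{BDV}. Part (ii) shows that the implied constants in \cite[Theorem 1.1(c)]{A25} cannot depend arbitrarily on $\sigma$. The proof given there uses them uniformly in the strip, and that is how we read the statement.

\subsection{Avoiding resonance}

In \cite[\S1.3]{A25} the twists, and $X$ itself, are restricted to a discrete set with gaps $O(X^c)$, $c<1$. This avoids resonance with the terms of a Dirichlet series, but costs an extra error $O(X^{\sigma_a+c-1}(\log X)^{b-1})$. Theorem \ref{thm:main} allows an arbitrary set $\mathcal X$, so both the extra error and the condition on the gaps can be dropped.

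\subsection{Bounding via cancellation in the twist}

Let $G$ be a nontrivial finite abelian group, and let $\mathcal F_\Q(G;X)$ be the set of $G$-extensions of $\Q$ of absolute discriminant at most $X$. Put $\ind(g)=|G|(1-1/\ord(g))$. Let $a<a'$ be the two smallest values of $\ind$ on $G\setminus\{1\}$, with $a'=2a$ if there is only one value. Let $\ell$ be the least prime dividing $|G|$. Then $k=|G[\ell]|-1$ is the number of elements of index $a$.

The count has size $X^{1/a}$ up to logarithms \cite{W89}. A square root saving error $O(X^{1/2a+\eps})$ is proved in \cite{A25} for $C_3,C_4,C_8,C_{16}$ and $C_{2p}$, and in \cite[Corollary 1.6]{A24} for all $G$ under the generalized Lindel\"of hypothesis. Cancellation from the factor $X^{it}$ takes us below the square root.

\begin{corollary}\label{cor:fields}
Assume the Riemann hypothesis for Dirichlet $L$-functions. If $k\le3$, there are polynomials $P_j$ such that
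\[
\#\mathcal F_\Q(G;X)=\sum_{j\in\ind(G\setminus\{1\})}X^{1/j}P_j(\log X)+O(X^{\theta_G+\eps}),
\]
where
\[
\theta_G=\frac1{a+a'},\qquad\frac2{3a+a'},\qquad\frac{53}{96a+10a'}\qquad\text{for }k=1,2,3\text{ respectively.}
\]
In each case $\theta_G<1/2a$.
\end{corollary}

A proof of this hypothesis, formalized in Lean, was announced by Alp\"oge and Claude in November 2026; see \cite{B26}. Nothing else in this paper depends on it. The corollary covers every $C_n$ with $\gcd(n,6)>1$. For the groups treated in \cite{A25} the exponents compare as follows.
\[
\begin{array}{c|ccccc}
G&C_3&C_4&C_8&C_{16}&C_{2p}\\ \hline
1/2a&1/4&1/4&1/8&1/16&1/2p\\
\theta_G&1/5&1/5&1/10&1/20&1/(3p-2)
\end{array}
\]
We do not claim that $\theta_G$ is optimal. The proof splits a Dirichlet series as Montgomery and Vaughan \cite{MV81} do for squarefree numbers, where they obtain more than our exponent for $C_2$.

\section{An Explicit Tauberian Theorem with One Twist}

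\subsection{Notation and Assumptions}

Through Section \ref{sec:proof}, $N$ satisfies (a), (b) and (c). We write $\widehat f(t)=\int f(v)e^{-itv}dv$, and $\one$ is the indicator function of $[0,\infty)$.

\begin{itemize}
\item (Polar data) We may set $N=0$ on $[0,1)$. Then $\sigma_a\ge0$, and for $\sigma>\sigma_a$ we have $L(s)=\int x^{-s}dN(x)$ and $|L(s)|\le L(\sigma)$. Hence all poles on $\sigma=\sigma_a$ have order at most $b$. Put $R(X)=X^{\sigma_a}(\log X)^{b-1}$. Up to $o(1)$, the ratio $XS'(X)/R(X)$ is a trigonometric polynomial in $\log X$ with positive mean, so $0<A<\infty$.

\item (Contours) Let $c=\sigma_a+1$. Fix $\sigma_-<\sigma_0$ so that $L(s)$ and $1/s$ are holomorphic for $\sigma_-\le\sigma<\sigma_0$, $|t|\le T_0$. Let $\gamma_\sigma$ be the polygonal path through $\sigma-iT_0$, $\sigma_--iT_0$, $\sigma_-+iT_0$, $\sigma+iT_0$.

\item (Majorants) Call a smooth function $m\ge\one$ \emph{admissible} if $m-\one$ and all the derivatives $m',m'',\dots$ are $O(e^{-K|v|})$ for every $K$. We attach to it
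\[
\nu=\int(m-\one)dv,\qquad\Phi(w)=\frac1w\int m'(v)e^{-wv}dv=\frac1w+\int(m-\one)e^{-wv}dv.
\]
Then $\Phi(w)-1/w$ is entire and equals $\nu$ at $0$, and $\Phi,\Phi'$ decay faster than any power in vertical strips. Since $\operatorname{erfc}(x)\le e^{-x^2}$ for $x\ge0$, one example is
\begin{equation}\label{eq:gauss}
m(v)=\frac1{2\sqrt\pi}\int_{-\infty}^ve^{-y^2/4}dy+\frac12e^{-v^2/4},\qquad\Phi(w)=e^{w^2}\Big(\frac1w+\sqrt\pi\Big).
\end{equation}
\end{itemize}

\subsection{The main theorem with a free parameter}

In the next statement each dyadic height $U$ may use its own line.

\begin{theorem}\label{thm:explicit}
For each $X\ge e$ and each $T\in\{1,2,4,\dots\}$,
\[
N(X)-S(X)\ll\frac{R(X)}T+\sum_{U=1,2,4,\dots,T}\ \inf_{\sigma_0\le\sigma\le\sigma_a}\frac{X^\sigma}U\Big(1+\frac1U\int_{T_0}^\infty|M_\sigma(t;X)|e^{-t/U}dt\Big).
\]
The implied constant depends only on $\sigma_0$, the path $\gamma_{\sigma_a}$, the maximum of $|L|$ on that path, and the polar parts of $L$.
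\end{theorem}

The explicit result \cite[Theorem 2.1]{A25} is stated for two twists on one fixed line, and its bound depends on the exponent of growth in the interior.

\subsection{Summary of the proof}

Section \ref{sec:contour} upgrades \eqref{eq:PL} to polynomial growth and shifts the contour. In Section \ref{sec:proof} we trap $N(X)$ between two smoothed counts. Both are centered at $X$, which is why one twist suffices. Optimizing the smoothing gives $\kappa(\eta)$, and the dual problem gives the examples in Section \ref{sec:sharp}.

\section{Contour shifting}\label{sec:contour}

\begin{lemma}\label{lem:growth}
Let $Z$ be as in (c). A primitive $P_1$ of $L(s)Z^s$ has polynomial growth on the half-strip $\sigma_0\le\sigma\le c$, $t\ge T_0$. Consequently there is a $K$ with $M_\sigma(T;X)\ll T^K\log X$, uniformly for $X\ge e$ and $\sigma_0\le\sigma\le c$.
\end{lemma}

\begin{proof}
Put $P_0=L(s)Z^s$ and $P_{j+1}(s)=\int_{\sigma_0+iT_0}^sP_j(w)dw$. Then $P_1(\sigma+iT)=iZ^\sigma M_\sigma(T;Z)+O(1)$. So each $P_j$ with $j\ge1$ has polynomial growth on $\sigma=\sigma_0$. It also has polynomial growth on $\sigma=c+1$, where $L$ is bounded.

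Expand $P_{b+1}$ by Taylor's formula along a horizontal segment starting from $c+1+it$. For $\sigma_a\le\sigma\le c+1$ the remainder is
\[
\frac1{b!}\int_{c+1}^\sigma(\sigma-x)^bP_0(x+it)dx\ll1,
\]
because $|L(x+it)|\le L(x)\ll(x-\sigma_a)^{-b}$. Thus $P_{b+1}$ has polynomial growth in this range. Expanding instead from $\sigma_0+it$, with the remainder written in terms of $P_1$, gives
\[
\max_{\sigma_0\le\sigma\le\sigma_a}|P_{b+1}(\sigma+it)|\ll t^{O(1)}+\max_{\sigma_0\le\sigma\le\sigma_a}|P_1(\sigma+it)|.
\]

For large $K$, the subharmonic function $\log|P_{b+1}(s)s^{-K}|$ is therefore bounded above, independently of $T$, on the bottom and sides of $[\sigma_0,\sigma_a]\times[T_0,T]$. By \eqref{eq:PL} it is at most $o(e^{\pi T/\delta})$ on the top, along a sequence $T\to\infty$. The harmonic measure of the top at a fixed point is
\[
\sum_{n\text{ odd}}\frac4{\pi n}\sin\frac{n\pi(\sigma-\sigma_0)}\delta\cdot\frac{\sinh(n\pi(t-T_0)/\delta)}{\sinh(n\pi(T-T_0)/\delta)}\ll e^{-\pi T/\delta}.
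\]
Letting $T\to\infty$ shows that $P_{b+1}$ has polynomial growth on all of $\sigma_0\le\sigma\le c+1$.

By Cauchy's estimates, $P_1$ has polynomial growth on $\sigma_a\le\sigma\le c$. The same harmonic measure argument now applies to $P_1(s)s^{-K}$ and proves the first claim. The second follows by integrating $P_1'(s)(X/Z)^s$ by parts.
\end{proof}

\begin{lemma}\label{lem:shift}
Let $\mathcal K$ be entire apart from a possible simple pole at $0$, and real on the real axis. Suppose $\mathcal K,\mathcal K'$ decay faster than any power in vertical strips. For $X\ge e$ and $\sigma_0\le\sigma\le\sigma_a$,
\begin{align*}
\frac1{2\pi i}\int_{(c)}L(s)X^s\mathcal K(s)ds={}&\sum_{\Re z\ge\sigma_0}\Res_{s=z}L(s)X^s\mathcal K(s)+O\Big(\frac{X^\sigma}{\log X}\max_{\gamma_\sigma}|\mathcal K|\Big)\\
&+\frac{X^\sigma}\pi\Im\int_{T_0}^\infty M_\sigma(t;X)\mathcal K'(\sigma+it)dt.
\end{align*}
\end{lemma}

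\begin{proof}
Move the contour to $\gamma_\sigma$ together with the two rays $\sigma+it$, $|t|\ge T_0$. On a connecting horizontal segment the integrand is $P_1'(s)(X/Z)^s\mathcal K(s)$, or its reflection. After one integration by parts, Lemma \ref{lem:growth} shows that these segments contribute nothing in the limit. The path $\gamma_\sigma$ gives the $O$-term. By conjugate symmetry the rays give
\[
\frac{X^\sigma}\pi\Re\int_{T_0}^\infty L(\sigma+it)X^{it}\mathcal K(\sigma+it)dt,
\]
and integration by parts turns this into the last term.
\end{proof}

We will also need to pass from an error term back to a twisted moment.

\begin{lemma}\label{lem:converse}
If $\Delta(x)\ll x^{\sigma-\eps}$ is measurable, then for all $Z>0$ and $T\ge T_0$
\[
\int_{T_0}^TL(\sigma+it,\Delta)Z^{it}dt\ll\int_0^\infty e^{-\eps u}\min\Big\{T^2,\frac T{|u-\log Z|}\Big\}du\ll T\log T.
\]
\end{lemma}

\begin{proof}
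Insert $L(s,\Delta)=s\int_0^\infty\Delta(e^u)e^{-su}du$, exchange the integrals, and use $\int_{T_0}^T(\sigma+it)e^{itw}dt\ll\min\{T^2,T/|w|\}$.
\end{proof}

\section{Proof of the Main Theorem via Majorants}\label{sec:proof}

\subsection{The main terms}

Let $m$ be admissible, let $T\ge1$, and put $\Phi_T(s)=T^{-1}\Phi(s/T)$. Since $dN\ge0$, Mellin inversion gives
\begin{equation}\label{eq:major}
N(X)\le\int m\Big(T\log\frac Xx\Big)dN(x)=\frac1{2\pi i}\int_{(c)}L(s)X^s\Phi_T(s)ds.
\end{equation}
The entire function $\Phi_T(s)-1/s-\nu/T$ is $O(T^{-2})$ on compact sets, so
\begin{equation}\label{eq:res}
\sum_{\Re z\ge\sigma_0}\Res_{s=z}L(s)X^s\Phi_T(s)=S(X)+\frac\nu TXS'(X)+O\Big(\frac{R(X)}{T^2}\Big).
\end{equation}
The function $1-m(-v)$ lies below the indicator of $(0,\infty)$. It gives the reverse of \eqref{eq:major}, with $\Phi(w)$ replaced by $-\Phi(-w)$ and $\nu$ by $-\nu$. Since $|\Phi'(-it)|=|\Phi'(it)|$, the estimates below apply equally to it. We therefore treat only the upper bound for $N(X)-S(X)$.

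\begin{proof}[Proof of Theorem \ref{thm:explicit}]
Take $m$ from \eqref{eq:gauss}. Write $\Phi_T=\sum_{U=1,2,4,\dots,T}\mathcal K_U$, where $\mathcal K_1=\Phi_1$ and $\mathcal K_U=\Phi_U-\Phi_{U/2}$ for $U\ge2$. The function $\Phi(w)-2\Phi(2w)$ is entire and has Gaussian decay in vertical strips. Hence $\mathcal K_U\ll U^{-1}$ on $\gamma_\sigma$, and $\mathcal K_U'(\sigma+it)\ll U^{-2}e^{-t/U}$ for $t\ge T_0$. Apply Lemma \ref{lem:shift} to each $\mathcal K_U$ with its own $\sigma$. The residues add up to \eqref{eq:res}, which is $S(X)+O(R(X)/T)$.
\end{proof}

\subsection{Optimizing the majorant}

Let $\eta>1$, and suppose $J(\rho)<\infty$. Then $\widehat\rho(t)$ has a limit as $t\to\infty$. Averaging over $t$ shows that this limit is $\rho(\{0\})$. Removing the atom at $0$ does not increase $J$, so in computing $\kappa(\eta)$ we may assume $\varphi_\rho(\infty)=0$. In that case
\begin{equation}\label{eq:tail}
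|\varphi_\rho(t)|\le\int_t^\infty|d\varphi_\rho|,
\end{equation}
and so $t^\eta\varphi_\rho(t)$ is bounded and tends to $0$ as $t\to\infty$.

For a function $m\ge\one$ write $J(m)$ for $J((m-\one)dv)$. If $m$ is admissible, then $J(m)=\nu+\frac1\pi\int_0^\infty t^\eta|\Phi'(it)|dt$.

\begin{lemma}\label{lem:reg}
The infimum of $J(m)$ over admissible $m$ is $\kappa(\eta)$.
\end{lemma}

\begin{proof}
Start with $\rho$ as above. We make three changes, each increasing $J$ by an arbitrarily small amount.

First let $g$ be a smooth probability density supported in $[-1,0]$. Convolve $\one dv+\rho$ with $\xi^{-1}g(v/\xi)$ for small $\xi>0$. The result is a smooth function $m_1\ge\one$, bounded together with each of its derivatives. The excess mass grows by at most $\xi$, and $\varphi_\rho(t)$ is multiplied by $\widehat g(\xi t)$. So $J$ grows by at most
\[
\xi+\frac1\pi\int_0^\infty(y/\xi)^\eta|\varphi_\rho(y/\xi)|\,|\widehat g\,'(y)|dy,
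\]
which tends to $0$ with $\xi$ by dominated convergence. Write $m_1=m_0+r$ with $m_0$ admissible. Then $r$ is integrable, and $\widehat r$ is bounded and decays faster than any power.

Next let $h$ be a smooth probability density supported in $[1,1+\xi]$. Replace each of $m_0,r$ by its average under $f\mapsto\int f(\lambda v)h(\lambda)d\lambda$. This preserves the properties above and multiplies $J$ by at most $(1+\xi)^{\eta-1}$. For $t>0$ the new $\widehat r(t)$ is $\int_0^\infty\widehat r(y)h(t/y)dy/y$. It is smooth and satisfies
\begin{equation}\label{eq:rprime}
\widehat r\,'(t)\ll_Kt^{-1}(1+t)^{-K}\quad\text{for every }K.
\end{equation}

Finally, with $m_0,r$ now fixed, put $m=m_0+re^{-\xi^2v^2}$ for a new $\xi\le1$. At each point this is a convex combination of $m_0$ and $m_0+r$, so it is admissible. The transform of $re^{-\xi^2v^2}$ is $\widehat r*q_\xi$, where $q_\xi$ is the Gaussian density of variance $2\xi^2$, and
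\[
(\widehat r*q_\xi)'(t)=\int\big(\widehat r(t-y)-\widehat r(t)\big)q_\xi'(y)dy.
\]
The range $|y|\le t/2$ contributes at most $\max_{[t/2,3t/2]}|\widehat r\,'|$, and the rest contributes $O(q_\xi(t/2))$. So this derivative satisfies \eqref{eq:rprime} uniformly in $\xi$. It tends to $\widehat r\,'(t)$ as $\xi\to0$, and dominated convergence gives $J(m)\to J(m_0+r)$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:kappa}]
Let $\nu=\rho(\R)$, so that $|\varphi_\rho(t)|\ge1/t-\nu$. By \eqref{eq:tail},
\[
J(\rho)\ge\nu+\frac\eta\pi\int_0^{1/\nu}t^{\eta-1}\Big(\frac1t-\nu\Big)dt=\nu+\frac{\nu^{1-\eta}}{\pi(\eta-1)}\ge\frac\eta{\eta-1}\pi^{-1/\eta}.
\]
For the upper bound take Beurling's majorant of $\one$ of exponential type $T$. By \cite[\S2]{V85}, its excess $\rho$ has mass $\pi/T$, $\varphi_\rho$ vanishes for $t\ge T$, and for $y=1-t/T\in(0,1)$
\[
T\varphi_\rho(t)=\pi y-i(1-\pi y\cot\pi y)=\pi y-2i\sum_{n\ge1}\zeta(2n)y^{2n}.
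\]
Using $\zeta(2n)\le\pi^2/6$ and $y(1+y)^{-4}\le27/256$, we get
\[
t^4|\varphi_\rho'(t)|^2\le\pi^2\Big((1-y)^4+\frac{4\pi^2y^2}{9(1+y)^4}\Big)\le\pi^2.
\]
Hence $J(\rho)\le\pi/T+T^{\eta-1}/(\eta-1)$. Now take $T=\pi^{1/\eta}$.
\end{proof}

\subsection{Optimizing the height}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix an admissible $m$ and put $\psi(w)=w^2\Phi'(w)$. This function is entire, decays rapidly in vertical strips, and has $\psi(0)=-1$. Also $\Phi_T'(s)=s^{-2}\psi(s/T)$.

Let $T\to\infty$ with $X$, subject to $T\le X^{\tau+\eps/2}$, and apply Lemma \ref{lem:shift} to \eqref{eq:major} with $\sigma=\sigma_0$. In the integral over $t$, the range $t>X^{\tau+\eps}$ contributes $o(1)$ by Lemma \ref{lem:growth} and the decay of $\psi$. For fixed $t$ we have $M_{\sigma_0}(t;X)\to0$ by the Riemann--Lebesgue lemma, so the range $t\le T_1$ also contributes $o(1)$. With \eqref{eq:res} this gives
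\begin{equation}\label{eq:basic}
N(X)-S(X)\le(\nu+o(1))\frac{AR(X)}T+\frac{X^{\sigma_0}}\pi(I+o(1)),
\end{equation}
where
\[
I=\int_{T_1}^{X^{\tau+\eps}}\frac{|M_{\sigma_0}(t;X)|}{t^2}\Big|\psi\Big(\frac{\sigma_0+it}T\Big)\Big|dt.
\]

For $\eta\le1$ take $T=X^\delta(\log X)^b$, so that the first term of \eqref{eq:basic} is $o(X^{\sigma_0})$. If $\eta<1$, then (d) supplies an integrable majorant, and $I\to0$ by dominated convergence. If $\eta=1$, then (d) and $\psi(w)=-1+O(|w|)$ give
\[
I\le\frac{Q(\log T)^{\beta+1}}{\beta+1}+O((\log T)^\beta),
\]
and $\log T\sim\delta\log X$. This settles both cases.

For $\eta>1$ define $T=T(X)$ by
\begin{equation}\label{eq:T}
AR(X)=QX^{\sigma_0}T^\eta(\tau\log X)^\beta.
\end{equation}
Then $\log T\sim\tau\log X$. Insert (d), substitute $t=Ty$, and use dominated convergence to get
\[
I\le QT^{\eta-1}(\tau\log X)^\beta\Big(\int_0^\infty y^\eta|\Phi'(iy)|dy+o(1)\Big).
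\]
So $N(X)-S(X)\le(J(m)+o(1))AR(X)/T$. By \eqref{eq:T},
\begin{equation}\label{eq:size}
\frac{AR(X)}{T(X)}=A^{1-1/\eta}Q^{1/\eta}\tau^{\beta/\eta}X^{\sigma_a-\tau}(\log X)^\theta.
\end{equation}
Since $m$ was arbitrary, Lemma \ref{lem:reg} finishes the proof.
\end{proof}

\section{Extremal Examples}\label{sec:sharp}

\subsection{The dual problem}

\begin{lemma}\label{lem:dual}
Let $\eta>1$, let $K>\eta$ be an integer, and let $0<\kappa'<\kappa(\eta)$. There is a real $E\in C_c^\infty(\R)$ such that $\widehat E(t)=O(t^K)$ at $0$ and
\[
E(0)>\kappa',\qquad E'\ge-1,\qquad\Big|\int_0^t\widehat{E'}(y)dy\Big|\le t^\eta\quad(t>0).
\]
\end{lemma}

\begin{proof}
Let $\mathcal E$ be the space of $K$th derivatives of real functions in $C_c^\infty(\R)$. Embed it in the real vector space $C_0(\R,\R)\times C_0((0,\infty),\C)$ by
\[
E\mapsto\Big(-E'(-v),\ t^{-\eta}\int_0^t\widehat{E'}(y)dy\Big).
\]
The functional $p(f_1,f_2)=\max\{\sup f_1,\sup|f_2|\}$ is sublinear. If the lemma fails, then $E(0)\le\kappa'p(E)$ on $\mathcal E$ by homogeneity.

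By Hahn--Banach, $E\mapsto E(0)$ extends to a linear functional bounded above by $\kappa'p$. By the Riesz theorem it has the form $\int f_1d\rho+\Re\int f_2d\mu$. Here $\rho\ge0$, because $p(f_1,0)=0$ when $f_1\le0$, and $\rho(\R)+\|\mu\|\le\kappa'$.

Put $H(t)=\int_{(t,\infty)}y^{-\eta}d\mu(y)$, which is $O(t^{-\eta})$. For $E\in\mathcal E$, Fubini's theorem and Fourier inversion give
\[
\Re\int_0^\infty\widehat{E'}(t)H(t)dt=E(0)+\int E'(-v)d\rho(v)=\frac1\pi\Re\int_0^\infty\widehat{E'}(t)\varphi_\rho(t)dt.
\]
Extend $(it)^{K+1}(\varphi_\rho(t)-\pi H(t))$ to $t<0$ by conjugate symmetry. It is polynomially bounded and integrates to zero against $\widehat g$ for all $g\in C_c^\infty(\R)$. So it vanishes almost everywhere, and $\varphi_\rho=\pi H$ by right continuity. Therefore $J(\rho)=\rho(\R)+\|\mu\|\le\kappa'$, a contradiction.
\end{proof}

\subsection{Sharpness of the error term}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
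We take $\mathcal X=\{X_j\}_{j\ge1}$ with $X_j=e^{u_j}$, where $X_1$ is large and each $X_j$ is sufficiently large in terms of its predecessors. Put
\[
N(e^u)=A\int_0^ue^{\sigma_av}v^{b-1}dv+\sum_jE_j(u)\qquad(u\ge0),
\]
where the $E_j$ have disjoint compact supports. Then
\[
L(s)=\frac{A(b-1)!}{(s-\sigma_a)^b}+\sum_jL_j(s),\qquad L_j(s)=s\int E_j(u)e^{-su}du.
\]
In each case $\sum L_j$ will converge locally uniformly on an open half-plane containing $\sigma\ge\sigma_0$. It follows that $N(X_j)-S(X_j)=E_j(u_j)+o(X_j^{\sigma_0})$, with an $o$-term independent of the $E_j$. The polar term adds $O(\log T)$ to any moment. Hypothesis (c) will follow from the bound on the absolute moments.

\emph{The case $\eta>1$.} Fix $\lambda\in(0,1)$, take $E$ from Lemma \ref{lem:dual}, and let $U_j=T(X_j)$ be given by \eqref{eq:T}. Put
\[
E_j(u)=\lambda AR(X_j)U_j^{-1}E(U_j(u-u_j)).
\]
This is supported on $u_j+O(1/U_j)$ and has $E_j'\ge-\lambda AR(X_j)$, so $N$ is nondecreasing. With $\Psi(w)=\int E'(v)e^{-wv}dv$ we have
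\[
L_j(s)=\lambda Q(\tau u_j)^\beta U_j^{\eta-1}X_j^{\sigma_0-s}\Psi(s/U_j).
\]
In vertical strips $\Psi(w)\ll\min\{|w|^{K+1},|w|^{-2}\}$. So $\sum L_j$ converges for $\sigma>\sigma_0-\tau$, and for $\sigma_0\le\sigma\le\sigma_a$
\begin{equation}\label{eq:Lj}
\int_{T_0}^T|L_j(\sigma+it)|dt\ll T^\eta(\log T)^\beta\min\{T/U_j,\ U_j/T\}.
\end{equation}
Summing over $j$ gives the bound on the absolute moments.

We now check (d) at $X_j$. The terms $L_i$ with $i<j$ contribute $O_i(1/u_j)$, by integration by parts. For $i>j$ and $T\le X_j^{\tau+\eps}$ we use \eqref{eq:Lj}. If the sequence grows fast enough, all these terms total $O(1)$. The term $L_j$ contributes
\[
\lambda Q(\tau u_j)^\beta U_j^\eta\int_{T_0/U_j}^{T/U_j}\Psi(\sigma_0/U_j+iy)dy.
\]
Since $\Psi(iy)=\widehat{E'}(y)$, this has modulus at most $(\lambda+o(1))QT^\eta(\log T)^\beta$ when $T/U_j$ lies in a fixed compact subinterval of $(0,\infty)$. Outside a large enough such interval, \eqref{eq:Lj} gives the same bound. So (d) holds for large $T_1$. Now use \eqref{eq:size}, with $\lambda$ close to $1$ and $\kappa'$ close to $\kappa(\eta)$.

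\emph{The case $\eta=1$.} Take a real even $E\in C_c^\infty(\R)$ with $\widehat E\ge0$ and $E(0)=1$, and define $\Psi$ as before. Fix $\lambda\in(0,1)$ and a small $\xi>0$. The intervals $I_j=[X_j^\xi,X_j^{\delta-\xi}]$ may be assumed disjoint. Put
\[
E_j(u)=\frac{\lambda Q}\pi X_j^{\sigma_0}\int_{I_j}E(U(u-u_j))(\log U)^\beta\frac{dU}U.
\]
Then $E_j'\ll X_j^{\sigma_a-\xi}u_j^\beta$, so $N$ is nondecreasing, and
\[
L_j(s)=\frac{\lambda Q}\pi X_j^{\sigma_0-s}\int_{I_j}\Psi(s/U)(\log U)^\beta\frac{dU}U.
\]
Since $\Psi(w)\ll\min\{|w|,|w|^{-2}\}$ in strips, $\sum L_j$ converges for $\sigma>\sigma_0-\xi$. For $\sigma_0\le\sigma\le\sigma_a$ and $t\to\infty$, the substitution $U=t/y$ and dominated convergence give
\[
\sum_j|L_j(\sigma+it)|\le\frac{\lambda Q}\pi(\log t)^\beta\Big(\int_0^\infty\widehat E(y)dy+o(1)\Big)=(\lambda Q+o(1))(\log t)^\beta.
\]
This proves (d), for every twist, and the bound on the absolute moments. Finally
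\[
E_j(u_j)=\frac{\lambda Q\big((\delta-\xi)^{\beta+1}-\xi^{\beta+1}\big)}{\pi(\beta+1)}X_j^{\sigma_0}u_j^{\beta+1},
\]
and we take $\lambda$ close to $1$ and $\xi$ close to $0$.

\emph{The case $\eta<1$.} Let $n=u_j$ be an integer, and let $B_n$ be the $n$-fold convolution of the indicator of $[-\frac12,\frac12]$. Then $\max B_n=B_n(0)\asymp n^{-1/2}$ and $|B_n'|\le1$. Put
\[
E_j(u)=4^{-j}e^{\sigma_0u}\cos(2^j(u-n))B_n(u-n)/B_n(0).
\]
For large $n$ this keeps $N$ nondecreasing. With $z=s-\sigma_0$ and $h(z)=\sinh(z/2)/(z/2)$,
\[
L_j(s)=\frac{4^{-j}se^{-nz}}{2B_n(0)}\big(h(z+2^ji)^n+h(z-2^ji)^n\big).
\]
On a compact set this is $O(n(C_12^{-j})^n)$ for a constant $C_1$, so $\sum L_j$ is entire. For $0\le x\le\delta$ and some $c_1=c_1(\delta)>0$,
\[
|h(x+iy)|^2\le e^x\,\frac{x^2+4\sin^2(y/2)}{x^2+y^2}\le\frac{e^x}{1+c_1y^2}.
\]
Hence $\int_\R|L_j(\sigma+it)|dt\ll2^{-j}$ for $\sigma_0\le\sigma\le\sigma_a$. All the moments are therefore $O(\log T)$, which gives (d). Since $E_j(u_j)=4^{-j}X_j^{\sigma_0}$, it remains only to take $X_j$ large enough in terms of $j$ and $\omega$.
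\end{proof}

\begin{remark}
For $\eta\ge1$ and $\delta<1$, the constant $C$ is also optimal among ordinary Dirichlet series with nonnegative coefficients. Indeed, replacing $N(x)$ above by $N(\lfloor x\rfloor)$ changes it by $O(x^{\sigma_0-\xi})$ for some $\xi>0$. This preserves $S$ and (a)--(c). By Lemma \ref{lem:converse} the moments in (d) change by only $O(T/\log X_j)$, which is absorbed since $\lambda<1$.
\end{remark}

\subsection{Sharpness of the growth condition}

\begin{proof}[Proof of Theorem \ref{thm:PL}]
On $\Im u\ge0$ let $W(u)=\frac\delta\pi\log(\lambda(u+3i))$ for (i), with $\lambda\ge1$ large, and let $W(u)=\sqrt{\log(u+3i)}$ for (ii). In both cases $\Re W>0$, and $\Im W$ is positive and bounded. Put
\[
f(u)=\frac{e^{iuW(u)}}{(u+i)^2},\qquad\text{so that}\qquad|f(u)|=\frac{\exp(-\Im u\,\Re W-\Re u\,\Im W)}{|u+i|^2}.
\]
Then $f$ has exponential type in the upper half-plane, and $|f(u)|\le1$ for $u\ge0$. So $N(e^u)=\int_0^ue^{\sigma_av}(1+\Re f(v))dv$ is nondecreasing. With $z=s-\sigma_a$,
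\[
L(s)=\frac1z+\frac{F(z)+\overline{F(\bar z)}}2,\qquad F(z)=\int_0^\infty f(u)e^{-zu}du\quad(\Re z\ge0).
\]

When $\Re z$ and $-\Im z$ are large we can rotate the ray of integration to get
\begin{equation}\label{eq:rot1}
F(z)=i\int_0^\infty f(iv)e^{-izv}dv.
\end{equation}
This is entire because $\Re W(iv)\to\infty$. When $-\Re z$ and $-\Im z$ are large, a second rotation gives
\begin{equation}\label{eq:rot2}
F(z)=-\int_0^\infty f(-v)e^{zv}dv.
\end{equation}
In case (i), \eqref{eq:rot2} extends to $\Re z\le-\delta$, since $\Im W<\delta$. In case (ii) it extends to $\Re z<0$, since $\Im W(-v)\to0$. On the real axis $f'(u)/f(u)\ll\log(|u|+3)$. So one integration by parts gives $F\ll1/|t|$ on each of these vertical lines, and on each line with $\Re z\ge0$. This proves (ii) and the first half of (i). For the second half, \eqref{eq:rot1} gives
\[
|F(z)|\le\sup_{v>0}\exp\Big(tv-\frac\delta\pi v\log(\lambda v)\Big)=\exp\Big(\frac\delta{\pi e\lambda}e^{\pi t/\delta}\Big).
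\]

Finally, as $u\to+\infty$ we have $|f(u)|\asymp u^{-2}$, while $\arg f(u)$ tends to infinity with derivative $O(\log u)$. Hence there are arbitrarily distant intervals of length $\asymp1/\log u$ on which $\Re f\gg u^{-2}$. Across such an interval $N(e^u)-S(e^u)$ increases by $\gg e^{\sigma_au}/(u^2\log u)$, which proves the $\Omega$-bound.
\end{proof}

\section{Counting Abelian Number Fields}

We now prove Corollary \ref{cor:fields}. In this section $\eps$ is arbitrarily small and may change from line to line.

Fix a nontrivial subgroup $H\le G$. Let $N(x)$ count the continuous homomorphisms $\operatorname{Gal}(\overline\Q/\Q)\to H$ whose $G$-\'etale algebra has absolute discriminant at most $x^a$. By M\"obius inversion on the subgroup lattice, it suffices to prove the corresponding expansion for each $N(x)$, with $x=X^{1/a}$. Class field theory gives
\[
L(s,N)=F(s)\prod_{p\nmid|G|}\ \sum_{\substack{h\in H\\ \ord(h)\mid p-1}}p^{-\ind(h)s/a},
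\]
where $F$ is a Dirichlet polynomial in $s/a$; see \cite{W89} or \cite[\S5]{A25}. The abscissa $\sigma_a$ lies in $(\frac12,1]$ and is a pole.

\subsection{Meromorphic Continuation}

Write $L(s,N)=D(s)B(s)$ with
\[
D(s)=\zeta_{\Q(\zeta_\ell)}(s)^{(|H[\ell]|-1)/(\ell-1)}.
\]
Thus $D$ is one of $1,\zeta,\zeta_{\Q(\sqrt{-3})},\zeta^3$, and has degree at most $k$. Its summatory function equals its main term plus $O(x^{\alpha+\eps})$, where
\[
\alpha=0,\ \tfrac13,\ \tfrac{43}{96}\qquad\text{for }k=1,2,3.
\]
The last two exponents are due to Landau \cite{L15} and Kolesnik \cite{K81}. Note that $k(\frac12-\alpha)\le1$. The Riemann hypothesis and the functional equation give
\begin{equation}\label{eq:D}
D(\sigma+it)\ll|t|^{k(1/2-\sigma)+\eps}\qquad(0\le\sigma\le\tfrac12,\ |t|\ge1).
\end{equation}

Put $\mu=a/a'\in[\frac12,1)$. For $p\nmid|G|$ the Euler factor of $B$ is a polynomial in $p^{-s/a}$ depending only on $p\bmod|G|$, with no nonconstant term of degree below $a'$. Hence $B(s)=\sum_rb_rr^{-s}$ converges absolutely for $\sigma>\mu$, where $r$ runs over the $a$th roots of positive integers. Removing one degree at a time, we can write $B$ as
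\[
\prod_{a'\le j\le2a'}\ \prod_{\chi\bmod|G|}L(js/a,\chi)^{e_{j,\chi}},\qquad e_{j,\chi}\in\C,
\]
times an Euler product converging absolutely for $\sigma\ge\mu/2$.

Under our hypothesis, $\log L(w,\chi)=o(\log|\Im w|)$ for $\Re w\ge\frac12+\eps$ \cite[Theorem 5.19]{IK}. Fix $\sigma_0=\mu/2+\eps<\frac12$, not of the form $a/j$. Then
\begin{equation}\label{eq:B}
B(\sigma+it)\ll|t|^\eps\qquad(\sigma\ge\sigma_0,\ |t|\ge1).
\end{equation}
By \cite[Theorem 1.2]{A24}, $L(s,N)$ is meromorphic for $\sigma>0$. So the singularities of $B$ at the points $a/j$ are at worst poles, and $N$ satisfies (a)--(c) with $T_0=e$.

Since $\theta_G\ge1/(a+a')$, the poles with $j\ge a+a'$ contribute only to the error term. If $j<a+a'$ and $e_{j,\chi}\ne0$, then $j$ is a sum of indices, so it is either an index or $2a$. The coefficient of $p^{-2s}$ in the Euler factor of $B$ is $\binom n2-n^2$ with $n=|H[\ell]|-1$ if $p\equiv1\bmod\ell$, and is $0$ or $-1$ otherwise. Its mean is at most $0$, so $j=2a$ gives no pole. The main terms therefore have the stated form.

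\subsection{Twisted Moments}

For $z\ge1$ and $T\ge T_0$ we claim that
\begin{equation}\label{eq:MD}
\int_{T_0}^TD(\tfrac12+it)z^{it}dt\ll(zT)^\eps\big(1+Tz^{\alpha-1/2}\big).
\end{equation}
To see this, move the integral of $D(s)z^{s-1/2}$ to the line $\sigma=\alpha+\eps$. The horizontal segments are acceptable by \eqref{eq:D} and $k(\frac12-\alpha)\le1$. On the new line, $D$ is a bounded rational function plus the Mellin transform of its error term, so Lemma \ref{lem:converse} applies.

Put $Y=x^{(1-2\alpha)/(1-2\alpha+\mu)}$, $V=(x/Y)^{1/k}$ and $\vartheta=a\theta_G=\mu(1-\alpha)/(1-2\alpha+\mu)$. Then
\begin{equation}\label{eq:Y}
x^\alpha Y^{\mu-\alpha}=x^{1/2}Y^{(\mu-1)/2}=x^\vartheta,\qquad x^{1/2}Y^{\mu-1/2}=x^\vartheta(x/Y)^{1/2-\alpha}\le x^\vartheta V.
\end{equation}
Let $s=\frac12+it$ with $t\ge T_0$, and shift $\frac1{2\pi i}\int_{(1)}B(s+w)\Gamma(w)Y^wdw$ to $\Re w=\sigma_0-\frac12$. By \eqref{eq:B},
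\[
B(s)=\sum_rb_re^{-r/Y}r^{-s}+O\Big((xt)^\eps\big(Y^{(\mu-1)/2}+Y^{\mu-1/2}e^{-t}\big)\Big),
\]
where the last term comes from the real poles of $B$.

Multiply this by $D(s)x^s$ and integrate over $[T_0,T]$. Use \eqref{eq:D} for the $O$-term, and use \eqref{eq:MD} with $z=x/r$ for the terms $r\le x$. The terms $r>x$ are negligible because $Y\le x^{2/3}$. Since $\sum|b_r|e^{-r/Y}r^{-\sigma}\ll Y^{\mu-\sigma+\eps}$ for $\sigma\le\mu$, we obtain from \eqref{eq:Y} that
\begin{equation}\label{eq:half}
x^{1/2}\big(1+|M_{1/2}(T;x)|\big)\ll(xT)^\eps x^\vartheta(T+V).
\end{equation}

\subsection{Proof of the savings beyond the square root}

\begin{proof}[Proof of Corollary \ref{cor:fields}]
Apply Theorem \ref{thm:explicit} with $T\asymp x$, so that $R(x)/T\ll x^\eps$. For $U\le V$ choose the line $\sigma_0$. By \eqref{eq:D} and \eqref{eq:B}, the term for $U$ is
\[
\ll x^{\mu/2+\eps}V^{k(1-\mu)/2}=x^{1/2+\eps}Y^{(\mu-1)/2}=x^{\vartheta+\eps}.
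\]
For $U>V$ choose the line $\frac12$, where \eqref{eq:half} gives the same bound. There are $O(\log x)$ values of $U$, so $N(x)-S(x)\ll x^{\vartheta+\eps}\ll X^{\theta_G+\eps}$.
\end{proof}

For $k\ge4$ this argument would need an exponent $\alpha<\frac12$ in a divisor problem of degree $k$, which we do not have.

\end{document}
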